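\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Quasi-particle bases and fermionic characters for affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quasi-particle description of principal subspaces and vacuum modules to affine Lie superalgebras, at every positive integer level. For $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(m|2n)$ we obtain a positive fermionic formula for the character of the integrable vacuum module, and we determine all relations among the currents of its free field realization. For $\mathfrak{sl}(m|1)$, $\mathfrak{osp}(m|2)$, $\mathfrak{osp}(2|2m)$, $F(4)$ and $G(3)$ we find presentations and monomial bases of the principal subspaces.
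\end{abstract}

\maketitle

\section*{INTRODUCTION}

Feigin and Stoyanovsky \cite{FS} showed that a standard module can be rebuilt from its principal subspace, and that the character of this subspace is a sum of Rogers--Ramanujan type. Quasi-particle bases of vacuum principal subspaces were found by Georgiev \cite{G} in type $A$, by Butorac \cite{B1,B2,B3} in types $B$, $C$, $G$, and by Butorac and Ko\v zi\'c \cite{BK} in types $D$, $E$, $F$. They led to a proof \cite{BKP} of the character formula conjectured by Kuniba, Nakanishi and Suzuki \cite{KNS}.

Much less is known for affine Lie superalgebras, whose integrable characters involve mock theta functions. Kac and Wakimoto \cite{KW} gave quasi-particle formulas at level one. They also conjectured an alternating formula at higher levels, which Gorelik and Kac proved for the vacuum modules considered below \cite{GK}. A semi-infinite construction for the $N=2$ algebra is given in \cite{FST}, and the associated graded algebras of some orthosymplectic vacuum modules are described in \cite{CLS}. We know of no positive fermionic formula valid for arbitrary rank, defect and level. In this paper we prove one.

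Let $V$ be an ordinary vector space and $U$ a superspace, both of finite dimension. We consider three series:
\[
\begin{array}{lllll}
\text{(A)}&\g=\mathfrak{sl}(V\oplus U),&\kk=\mathfrak{sl}(V),&\dim V\ge2,&d=1;\\
\text{(O)}&\g=\mathfrak{osp}(V\oplus U),&\kk=\mathfrak{so}(V),&\dim V\ge4,&d=1;\\
\text{(S)}&\g=\mathfrak{spo}(V\oplus U),&\kk=\mathfrak{sp}(V),&\dim V\ge2,&d=2.
\end{array}
\]
In (O) and (S) the sum $V\oplus U$ is orthogonal for a nondegenerate even form, which is supersymmetric and super-skew-symmetric respectively. We have
\[
\g=\kk\oplus\g_1\oplus\g_2,\qquad \g_1=\bigoplus_pV_p\otimes U_p,
\]
where $\g_2$ is the centralizer of $\kk$. The pairs $(V_p,U_p)$ are $(V,U^*)$ and $(V^*,U)$ in (A), and the single pair $(V,U)$ otherwise. Let $-\varpi_p$ be the lowest weight of $V_p$.

Fix a level $k\ge1$ and let $\LL_k(\g)$ be the largest $\widehat\kk$-integrable quotient of the universal vacuum module. By \cite{GS}, it is the irreducible module $L(k\Lambda_0)$ in the following cases:
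\begin{itemize}
\item $\mathfrak{sl}(M|N)$ with $M>N$ and $\kk\subset\mathfrak{sl}_M$;
\item $\mathfrak{osp}(M|2N)$ with $M>2N+2$ and $\kk\subset\mathfrak{so}_M$;
\item $\mathfrak{osp}(M|2N)$ with $M<2N+2$ and $\kk\subset\mathfrak{sp}_{2N}$.
\end{itemize}
This covers every superalgebra of these series whose Killing form is nondegenerate.

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots of $\kk$, with long roots of squared length $2$. Put $d_i=2/(\alpha_i,\alpha_i)$, $\alpha_i^\vee=d_i\alpha_i$ and $k_i=d_ik$. For a partition $\mu$ with conjugate $\mu'$ put $n(\mu)=\sum_j(j-1)\mu_j$, $b_\mu=\prod_s(q)_{\mu'_s-\mu'_{s+1}}$ and
\[
Q'_\mu(U)=\sum_\rho K_{\rho\mu}(q)\,\ch S_\rho(U),\qquad
H_\mu(U)=\frac{q^{|\mu|+n(\mu)}}{b_\mu}\,Q'_\mu(U).
\]
Here $K_{\rho\mu}$ are the Kostka--Foulkes polynomials and $S_\rho$ are the Schur functors on superspaces. Thus $Q'_\mu$ is the modified Hall--Littlewood polynomial, and all coefficients of $H_\mu(U)$ are nonnegative.

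A \emph{configuration} $(r,\mu)$ consists of integers $r_i^{(1)}\ge\dots\ge r_i^{(k_i)}$, of either sign, for $1\le i\le\ell$, and of partitions $\mu^p$ with parts at most $dk$. It defines step functions on $(0,k]$,
\[
\gamma(\tau)=\sum_ir_i^{(\lceil d_i\tau\rceil)}\alpha_i^\vee,\qquad
\nu(\tau)=d\sum_p(\mu^p)'_{\lceil d\tau\rceil}\,\varpi_p,
\]
and a series
\[
\Theta(r,\mu)=
\frac{q^{\int_0^k\left(\frac12|\gamma|^2-(\gamma,\nu)\right)d\tau}\;e^{\int_0^k(\gamma-\nu)\,d\tau}}
{\prod_{i=1}^\ell\prod_{s=1}^{k_i-1}(q)_{r_i^{(s)}-r_i^{(s+1)}}}\;\prod_pH_{\mu^p}(U_p).
\]
Our main result is the following.

\begin{thm}\label{main}
For $\g$ in any of the three series and every $k\ge1$,
\[
\ch\LL_k(\g)=\frac1{(q)_\infty^{\ell}}\sum_{(r,\mu)}\Theta(r,\mu).
\]
Moreover, the free field realization of Section \ref{ss:free} is injective on $\LL_k(\g)$.
\end{thm}

For $U=0$ this is the formula of \cite{KNS,BKP}. Along the way we describe the principal subspaces attached to certain parabolic subalgebras of $\g$ (Theorem \ref{flav}). We also obtain monomial bases for the principal subspaces of five families of superalgebras, among them $F(4)$ and $G(3)$ (Theorem \ref{basis}). We do not treat the Borel subalgebras of the other superalgebras, the full vacuum modules of $F(4)$ and $G(3)$, or general $D(2,1;a)$.

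The idea is to contract $\g$ to a superalgebra that depends polynomially on $U$. When $U$ is even, the contraction lies in a parabolic subalgebra of an ordinary simple Lie algebra, where quasi-particles are available. Schur--Weyl duality carries the answer to every $U$, and free fields show that the contraction does not change the character.

Several tools come from earlier work. Correlation functions and semi-infinite limits are due to \cite{FS}. Multiplying correlation functions is the dual form of Georgiev's projections; see also \cite{FJMMT}. Colors are removed one at a time by Weyl group translations in \cite{G,B1}. Stoyanovsky \cite{St} used a contraction to compute characters in type $C$, and Hall--Littlewood formulas for affine Lie algebras appear in \cite{BW}.

Section 1 sets up the algebras. Section 2 bounds the characters from above and states the results on principal subspaces. Section 3 proves the matching lower bounds. Section 4 passes to the full modules and ends with an identity of Rogers--Ramanujan type.

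\section{PRINCIPAL SUBSPACE}

\subsection{Modules of affine Lie superalgebras}
Let $\fa$ be a finite-dimensional Lie superalgebra with an even invariant supersymmetric form. We write $N_k(\fa)$ for its universal affine vertex superalgebra of level $k$, with vacuum $\one$ and currents $x(z)=\sum x(j)z^{-j-1}$. If the form is zero we write $N(\fa)$. Enveloping algebras are denoted by $\UU$. In a character, $q$ records the conformal weight and $e^\alpha$ the weight for the Cartan subalgebra. Inequalities between characters are coefficientwise.

Suppose that $\fa$ contains $\kk$, and that the form is normalized on $\kk$ as above. Put
\[
\LL_k(\fa)=N_k(\fa)\big/\bigl\langle e_\alpha(-1)^{k+1}\one:\ \alpha\text{ a long root of }\kk\bigr\rangle .
\]
This is the largest $\widehat\kk$-integrable quotient (cf.\ \cite{LL}). We also use this definition for $F(4)\supset B_3$ and $G(3)\supset G_2$.

The theorem of Gorelik and Serganova \cite[\S6.4]{GS} says the following. If $\g$ is basic with nondegenerate Killing form, and $\g^\#$ is the largest simple ideal of $\g_{\bar0}$, then the maximal ideal of $N_k(\g)$ is generated by $e_\theta(-1)^{k+1}\one$, where $\theta$ is the highest root of $\g^\#$. So $\LL_k(\g)=L(k\Lambda_0)$ in the cases listed in the introduction, and for $F(4)$ and $G(3)$.

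For $\gamma$ in the coroot lattice of $\kk$ there is an invertible translation operator $T_\gamma$ on every $\widehat\kk$-integrable module. It is a product of exponentials of real root vectors \cite{K}, so it commutes with homomorphisms. It sends a vector of $\kk$-weight $\eta$ and conformal weight $E$ to one with
\begin{equation}\label{transl}
\text{weight }\eta+k\gamma,\qquad\text{conformal weight }E+(\eta,\gamma)+\tfrac k2|\gamma|^2 .
\end{equation}
If $x\in\fa$ has $\kk$-weight $\alpha$ and is either a root vector of $\kk$ or lies in a $\kk$-stable complement of $\kk$, then $x(z)T_\gamma=z^{(\alpha,\gamma)}T_\gamma x(z)$, up to a nonzero scalar.

\subsection{Principal subspace}\label{ss:pr}
Now let $U=(U_p)$ be arbitrary superspaces, with no form and no duality between them. Define a Lie superalgebra $\fu=\fu_1\oplus\fu_2$ by
\[
\fu_1=\bigoplus_pV_p\otimes U_p,\qquad
\fu_2=U_1\otimes U_2,\ \ \Lambda^2U,\ \ S^2U\quad\text{in (A), (O), (S)}.
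\]
Powers are taken in the super sense. The bracket $\fu_1\times\fu_1\to\fu_2$ pairs the $V$-factors, and $\fu_2$ is central. Put
\[
\fa(U)=\kk\ltimes\fu,\qquad \m(U)=\n_\kk\ltimes\fu,
\]
where $\n_\kk$ is spanned by the positive root vectors $e_\alpha$ of $\kk$. The form on $\fa(U)$ is that of $\kk$, with $\fu$ in its radical. The \emph{principal subspace} is
\[
W_k(U)=\UU\bigl(\m(U)[t,t^{-1}]\bigr)\one\subset\LL_k(\fa(U)).
\]

The algebra $\fa(U)$ is related to $\g$ in two ways.
\begin{enumerate}
\item Give $\kk,\g_1,\g_2$ the degrees $0,1,2$. This defines a filtration of $\g$ with $\operatorname{gr}\g=\fa(U)$.
\item Let $U^+$ be an isotropic subspace of $U$ in (O) and (S), and the pair $(U^*,0)$ in (A). Then $\fa(U^+)$ is a subalgebra of $\g$. For maximal isotropic $U^+$ with $\dim U=2\dim U^+$, and in (A), $\m(U^+)$ is the nilradical of a parabolic subalgebra.
\end{enumerate}

We call $\g$ \emph{elementary} if it is one of
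\[
\mathfrak{sl}(m|1)\ (m\ge2),\quad\mathfrak{osp}(m|2)\ (m\ge4),\quad\mathfrak{osp}(2|2m),\quad F(4),\quad G(3),
\]
with $\kk=\mathfrak{sl}_m$, $\mathfrak{so}_m$, $\mathfrak{sp}_{2m}$, $B_3$, $G_2$ respectively. Such a $\g$ has a base consisting of $\alpha_1,\dots,\alpha_\ell$ and one odd isotropic root $\alpha_0$, with $(\alpha_0,\alpha_i^\vee)\in\{0,-1\}$. We say that $\alpha_i$ is \emph{adjacent} to $\alpha_0$ if this number is $-1$. Let $\n$ be the corresponding positive nilpotent subalgebra, and put
\[
W_k(\g)=\UU(\n[t,t^{-1}])\one\subset\LL_k(\g).
\]
In the three classical families $\n=\m(U^+)$, where $U^+$ is an odd line.

\subsection{Free fields and relations}\label{ss:free}
Let $E$ be a superspace with an even supersymmetric form, possibly degenerate. Let $\FF(E)$ be the vertex superalgebra generated by fields $\phi_x$, $x\in E$, of weight $\frac12$ and of parity opposite to $x$, with $\phi_x(z)\phi_y(w)\sim(x,y)/(z-w)$. For $X=V\oplus U$ take
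\[
E=(X\oplus X^*)\otimes\C^k,\qquad X\otimes\C^k,\qquad X\otimes\C^{2k}
\]
in (A), (O), (S), where $\C^k$ is orthogonal and $\C^{2k}$ is symplectic. The usual quadratic currents \cite{KW} give a homomorphism $N_k(\g)\to\FF(E)$.

Write $E=E_V\oplus E_U$. Since $\kk$ acts only on the fermions from $E_V$, the homomorphism factors through $\LL_k(\g)$. This is the \emph{free field realization}.

Replacing the form on $E_U$ by zero gives an algebra $\FF_0(U)$. It is defined for arbitrary $U_p$, and there is a homomorphism
\[
\pi_U:\LL_k(\fa(U))\to\FF_0(U),
\]
under which $\kk$, $\fu_1$, $\fu_2$ go to the quadratic currents containing $0$, $1$, $2$ fields from $E_U$.

Let $v_p\in V_p$ be a lowest weight vector. The subalgebra $v_p\otimes U_p$ of $\fu$ is abelian.

\begin{lem}\label{rel}
If $U$ is even, then $(v_p\otimes u)(-1)^{dk+1}\one=0$ in $\LL_k(\fa(U))$ for all $u\in U_p$.
\end{lem}

\begin{proof}
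Choose a negative long root $\alpha$ and a weight vector $v'\in V_p$ with $e_\alpha v'=-v_p$. Put $y=v'\otimes u$ and $x=v_p\otimes u$. Then
\[
e_s:=\exp(s\ad y)\,e_\alpha=e_\alpha+sx+s^2x',\qquad x'\in\fu_2 .
\]
The three terms commute, and $x'=0$ in (A) and (O). Applying $\exp(sy(0))$ to the defining relation gives $e_s(-1)^{k+1}\one=0$ for all $s$. If $d=1$, take the coefficient of $s^{k+1}$. If $d=2$, expand the $(2k+1)$-st power of $2x=e_{1}-e_{-1}$. Each term contains $e_1(-1)^{k+1}$ or $e_{-1}(-1)^{k+1}$.
\end{proof}

For any $U$, let $P_k(U)=N(\m(U))/I$. Here the ideal $I$ is generated by the vectors $e_{\alpha_i}(-1)^{k_i+1}\one$ and by the spaces $S^{dk+1}\bigl((v_p\otimes U_p)(-1)\bigr)\one$. For even $U$, Lemma \ref{rel} gives a surjection $P_k(U)\to W_k(U)$.

\section{Quasi-particle bases}

In this section $\n$ is the positive nilpotent subalgebra of a semisimple Lie algebra or of an elementary superalgebra. Its simple root vectors are $e_i$, and the indices $i$ are called \emph{colors}. The odd color, if present, is $0$. For even colors we keep the notation $d_i=2/(\alpha_i,\alpha_i)$ and $k_i=d_ik$. Let $M$ be a graded quotient of the vertex superalgebra $N(\n)$.

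\subsection{Quasi-particle monomials}
As in \cite{G}, the quasi-particles of color $i$ and charge $n$ are defined by
\[
e_i(z)^n=\sum_mx_{n\alpha_i}(m)z^{-m-n}.
\]
For the odd color only $n=1$ occurs.

A \emph{type} $\lambda=(\lambda^i)$ is a family of partitions indexed by the colors, in which all parts of $\lambda^0$ equal $1$. We label its parts by letters $a,b$, and write $i(a)$ and $n_a$ for the color and the size of the part $a$. The \emph{color-type} of $\lambda$ is $(|\lambda^i|)_i$. To compare types of the same color-type, pad each $\lambda^i$ with zeros to a common large length, concatenate them, and use the lexicographic order.

For two different parts $a,b$ of colors $i,j$ put
\[
c_{ab}=\begin{cases}
(\alpha_i,\alpha_j)\min(d_jn_a,d_in_b)&\text{if $i,j$ are even},\\
(\alpha_0,\alpha_j^\vee)&\text{if $i=0$ and $j$ is even},\\
1&\text{if }i=j=0,
\end{cases}
\]
and $c_{ba}=c_{ab}$. For equal even colors, $c_{ab}=2\min(n_a,n_b)$. Attach a variable $z_a$ to each part, and put
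\[
\Phi_\lambda=\prod_{a<b}(z_a-z_b)^{c_{ab}},\qquad
R_\lambda=\Phi_\lambda\,\C[z]^{S_\lambda},\qquad
\chi_\lambda=\frac{q^{\sum_an_a+\sum_{a<b}c_{ab}}\;e^{\sum_i|\lambda^i|\alpha_i}}{\prod_ib_{\lambda^i}} .
\]
The group $S_\lambda$ permutes the parts of equal color and size.

Let $\xi$ be a homogeneous functional on $M$. By locality, $\langle\xi,e_{i_1}(z_1)\cdots e_{i_N}(z_N)\one\rangle$ is the expansion of a rational function $f(\xi)$, and this function determines $\xi$. It is symmetric in the variables of each even color and antisymmetric in those of the odd color. Its poles are simple and lie between variables of adjacent colors. Equating variables of the same color gives the functions
\[
f_\lambda(\xi)=\Bigl\langle\xi,\prod_ae_{i(a)}(z_a)^{n_a}\one\Bigr\rangle .
\]
Let $M^*_{\le\lambda}$ be the space of functionals of the color-type of $\lambda$ for which $f_\rho(\xi)=0$ whenever $\rho>\lambda$. These spaces filter the graded dual of $M$, and $f_\lambda$ is injective on the $\lambda$-th successive quotient.

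\subsection{Quasi-particles of the same color}
The following lemma goes back to \cite{FS}.

\begin{lem}\label{same}
If $\xi\in M^*_{\le\lambda}$ and the parts $a,b$ have the same color, then $f_\lambda(\xi)$ vanishes to order at least $c_{ab}$ along $z_a=z_b$.
\end{lem}

\begin{proof}
For the odd color this is antisymmetry. For an even color let $n=n_a\ge n_b=n'$. In $f(\xi)$, equate the variables within each part other than $a$ and $b$. We obtain a symmetric function $F$ of the remaining $n+n'$ variables. It vanishes when $n+1$ of them coincide, because replacing the parts $n,n'$ by $n+1,1,\dots,1$ increases the type.

Differentiate the identity $F(z,\dots,z,w_2,\dots,w_{n'})=0$ with respect to $z$ and use symmetry. This shows that $F(z,\dots,z,w_1,\dots,w_{n'})$, with $z$ repeated $n$ times, vanishes to second order along $w_1=z$. The same holds for every $w_j$. Now set all $w_j$ equal.
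\end{proof}

\subsection{Quasi-particles of different colors}

\begin{lem}\label{diff}
If $a,b$ have different colors, then $f_\lambda(\xi)$ has a pole of order at most $-c_{ab}$ along $z_a=z_b$.
\end{lem}

\begin{proof}
Let $i=i(a)$ and $j=i(b)$, with $j$ even, and put $h=-(\alpha_i,\alpha_j^\vee)$. Then $(\ad e_j)^{h+1}e_i=0$. So $e_i(m)e_j(-1)^{n_b}\one$ is a linear combination of the vectors
\[
e_j(-1)^{n_b-s}\bigl((\ad e_j)^se_i\bigr)(m-s)\one,\qquad s\le h,
\]
and it vanishes for $m\ge h$. By the commutator formula, $(z-w)^h[e_i(z),e_j(w)^{n_b}]=0$. Hence the pole has order at most $hn_a$. If $i=0$, this is the claim. If $i$ is even, exchange the roles of $a$ and $b$ and take the smaller of the two bounds.
\end{proof}

The two lemmas give $f_\lambda(M^*_{\le\lambda})\subset R_\lambda$. We say that $M$ is \emph{full at $\lambda$} if equality holds. A function of degree $D$ in $R_\lambda$ corresponds to conformal weight $D+\sum n_a$, so the character of $R_\lambda$ is $\chi_\lambda$. Finally, $e_i(-1)^{n+1}\one=0$ implies $e_i(z)^{n+1}=0$. We have proved the following.

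\begin{prop}\label{upper}
Suppose that $e_i(-1)^{k_i+1}\one=0$ in $M$ for all $i$ in a set $J$ of even colors. Then
\[
\ch M\le\sum_\lambda\chi_\lambda,
\]
where $\lambda$ runs over the types with $\lambda^i_1\le k_i$ for $i\in J$. Equality holds if and only if $M$ is full at all these types.
\end{prop}

Call a type \emph{$k$-restricted} if $\lambda_1^i\le k_i$ for every even color. We shall use the character formula of \cite{G,B1,B2,B3,BK} in the following form:
\begin{equation}\label{known}
\parbox{0.8\textwidth}{for a simple Lie algebra, the principal subspace of $L(k\Lambda_0)$ has character $\sum\chi_\lambda$, summed over the $k$-restricted types.}
\end{equation}
By Proposition \ref{upper}, it is full at all of them. The same then holds for semisimple Lie algebras.

\subsection{Quasi-particle bases}
Fix an order in which to write the parts of each type, keeping parts of equal color and size together. Let $B_\lambda$ be the set of vectors $\prod_ax_{n_a\alpha_{i(a)}}(m_a)\one$ that satisfy
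\begin{align*}
m_a&\le-n_a-\sum_{b\text{ to the right of }a}c_{ab},\\
m_a&\le m_b-c_{ab}\quad\text{if $b$ directly follows $a$ and has the same color and size}.
\end{align*}

\begin{thm}\label{basis}
Let $\g$ be elementary and $k\ge1$. The union of the sets $B_\lambda$, over all $k$-restricted types, is a basis of $W_k(\g)$, and $\ch W_k(\g)=\sum\chi_\lambda$. Furthermore,
\[
W_k(\g)\cong N(\n)\big/\bigl\langle e_i(-1)^{k_i+1}\one:\ 1\le i\le\ell\bigr\rangle .
\]
\end{thm}

\begin{thm}\label{flav}
For arbitrary superspaces $U_p$ we have $P_k(U)\cong W_k(U)$, the map $\pi_U$ is injective on $W_k(U)$, and
\begin{equation}\label{chW}
\ch W_k(U)=\sum_{(r,\mu):\ r_i^{(k_i)}\ge0}\ \frac{\Theta(r,\mu)}{\prod_{i=1}^\ell(q)_{r_i^{(k_i)}}}.
\end{equation}
\end{thm}

Both theorems are proved in the next section. The following lemma reduces Theorem \ref{basis} to its character formula.

\begin{lem}\label{reduce}
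If $\ch W_k(\g)\ge\sum\chi_\lambda$, summed over the $k$-restricted types, then Theorem \ref{basis} holds for $\g$ and $k$.
\end{lem}

\begin{proof}
Proposition \ref{upper} applies both to $W_k(\g)$ and to the quotient of $N(\n)$ in the theorem, which maps onto it. So they are isomorphic, and they are full at all $k$-restricted types.

Order the monomials in the $z_a$ lexicographically, giving priority to the variables on the left. Multiply $\Phi_\lambda$ by the monomial symmetric polynomials to obtain a basis of $R_\lambda$, and expand in the region where the left variables are larger. The leading monomials of these elements are distinct. They are exactly the monomials $\prod z_a^{-m_a-n_a}$ with $(m_a)$ as in the definition of $B_\lambda$. Hence $B_\lambda$ pairs nondegenerately with $R_\lambda$ in each degree. Since $M^*_{\le\lambda}$ annihilates $B_\rho$ for $\rho>\lambda$, the pairing between $\bigcup B_\lambda$ and the graded dual is block triangular with invertible diagonal blocks.
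\end{proof}

\section{Proof of linear independence}

\subsection{Products of functionals}
Let $M_1,M_2$ be graded quotients of $N(\n)$, and let $M$ be the image of the diagonal map $N(\n)\to M_1\otimes M_2$. Fix an integer $\kappa\ge1$. Split a type as $\lambda=\lambda_1+\lambda_2$, as follows. An even part of color $i$ and size $n$ gives a part of size $\min(n,d_i\kappa)$ to $\lambda_1$ and the rest to $\lambda_2$. All odd parts go to $\lambda_1$.

\begin{lem}\label{prod}
If $M_1$ is full at $\lambda_1$ and $M_2$ is full at $\lambda_2$, then $M$ is full at $\lambda$.
\end{lem}

\begin{proof}
Take $\xi_j\in(M_j)^*_{\le\lambda_j}$ and put $\xi=\xi_1\otimes\xi_2$. By the binomial theorem, $f_\rho(\xi)$ is a combination, with positive coefficients, of the products $f_{\rho_1}(\xi_1)f_{\rho_2}(\xi_2)$. Here $\rho_1+\rho_2=\rho$, and the $\rho_j$ are families of compositions. Sorting a composition does not decrease it, so a nonzero term has $\rho_j\le\lambda_j$. The lexicographic order is compatible with addition. Therefore $\xi\in M^*_{\le\lambda}$, and $f_\lambda(\xi)$ is a fixed nonzero multiple of $f_{\lambda_1}(\xi_1)f_{\lambda_2}(\xi_2)$.

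The identity
\[
\min(x,y)=\min(x,y,\kappa)+\min\bigl((x-\kappa)_+,(y-\kappa)_+\bigr),
\]
applied to $x=n_a/d_i$ and $y=n_b/d_j$, gives $\Phi_{\lambda_1}\Phi_{\lambda_2}=\Phi_\lambda$.

It remains to see that the invariants of $S_{\lambda_1}$ and $S_{\lambda_2}$ together generate those of $S_\lambda$. Consider the power sums in the variables of color $i$ and size $n$. For $n<d_i\kappa$, and for the odd color, they come from $\lambda_1$. For $n>d_i\kappa$ they come from $\lambda_2$. For $n=d_i\kappa$ they are obtained by subtraction.
\end{proof}

\subsection{Proof of Theorem \ref{flav} for even $U$}
Let $\mathfrak G$ be the simple Lie algebra
\[
\mathfrak{sl}(U_2\oplus V\oplus U_1^*),\qquad\mathfrak{so}(U\oplus V\oplus U^*),\qquad\mathfrak{sp}(U\oplus V\oplus U^*)
\]
in (A), (O), (S). Then $\fu$ is the nilradical of a parabolic subalgebra of $\mathfrak G$. The semisimple part of its Levi factor is $\kk\oplus\fl$, where $\fl=\bigoplus_p\mathfrak{sl}(U_p)$. The positive nilpotent subalgebra of $\mathfrak G$ is
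\[
\n=\n_\fl\ltimes\m(U).
\]

There are three kinds of colors: those of $\kk$, those of $\fl$, and one color $\beta_p$ for each nonzero $U_p$. The root vector of $\beta_p$ is $v_p\otimes u$, where $u$ is a lowest weight vector of $U_p$. Also $2/(\beta_p,\beta_p)=d$.

Put $\Sigma=\sum\chi_\lambda$, where the parts of color $i$ are bounded by $k_i$ for the colors outside $\fl$, and are unbounded for the colors of $\fl$. Put $A=\ch N(\n_\fl)$ and $S=\pi_U(W_k(U))$. We claim that
\begin{equation}\label{sand}
A\cdot\ch P_k(U)\le\Sigma\le A\cdot\ch S .
\end{equation}

\emph{The first inequality.} The generators of $I$ span an $\fl$-stable space, which is annihilated by $t\fl[t]$. So $I$ is stable under $\n_\fl[t]$. By the Poincar\'e--Birkhoff--Witt theorem, $N(\n_\fl)\otimes I$ is then an ideal of $N(\n)=N(\n_\fl)\otimes N(\m(U))$. The quotient has character $A\cdot\ch P_k(U)$, and Proposition \ref{upper} applies to it.

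\emph{The second inequality.} The algebra $\FF_0(U)$ embeds in the fermionic realization of $\mathfrak G$, where the currents generate the level $k$ standard module. So $S$ is the subalgebra generated by $\m(U)$ in that module.

Let $M_1$ be the principal subspace of this module. Let $M_2$ be the principal subspace of the level $K$ standard vacuum module of $\fl$, regarded as a quotient of $N(\n)$ through $\n\to\n_\fl$. Their diagonal image is
\[
M=\UU(t^{-1}\n_\fl[t^{-1}])\,(S\otimes\one),
\]
so $\ch M\le A\cdot\ch S$. Apply \eqref{known} and Lemma \ref{prod} with $\kappa=k$. We find that $M$ is full at each type occurring in $\Sigma$ whose parts of color $i$ in $\fl$ are at most $k_i+K$. Letting $K\to\infty$ proves \eqref{sand}.

Since $P_k(U)\to W_k(U)\to S$ are surjections, \eqref{sand} shows that both are isomorphisms, and that $\ch W_k(U)=\Sigma/A$.

\emph{Summation over the colors of $\fl$.} Write $\langle\lambda,\mu\rangle=\sum_s\lambda'_s\mu'_s=\sum_{a,b}\min(\lambda_a,\mu_b)$ for partitions $\lambda,\mu$. Warnaar's identity \cite[Theorem 1.1]{W} for Hall--Littlewood polynomials is
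\[
\sum_{\lambda,\mu}q^{n(\lambda)+n(\mu)-\langle\lambda,\mu\rangle}P_\lambda(w;q)P_\mu(y;q)
=\prod_i\frac1{(1-w_i)(1-y_i)}\prod_{i,j}\frac{1-w_iy_j}{1-q^{-1}w_iy_j}.
\]
Take for $y$ the alphabet $\{q^jX_i:j\ge1\}$. Then $q^{n(\mu)}P_\mu(y;q)=H_\mu(X)$, and the last product telescopes to $\prod(1-w_iX_j)^{-1}$. Compare coefficients of $P_\lambda(w;q)$, using the Cauchy identity $\sum_\lambda P_\lambda(w;q)Q'_\lambda(Z)=\prod(1-w_iZ_j)^{-1}$ \cite[Ch.~III]{M}. This gives
\begin{equation}\label{step}
\sum_\mu q^{-\langle\lambda,\mu\rangle}H_\mu(X)=\frac{q^{-n(\lambda)}\,Q'_\lambda(X,1)}{\prod_i(qX_i;q)_\infty}.
\end{equation}

Let $u_1,\dots,u_h$ be the exponentials of the weights of $U_p$, from highest to lowest, and put $u_{h+1}=1$. For fixed $\lambda^h=\mu$ we claim that
\[
\sum_{\lambda^1,\dots,\lambda^{h-1}}q^{-\sum_{j<h}\langle\lambda^j,\lambda^{j+1}\rangle}
\prod_{j=1}^h\frac{q^{\langle\lambda^j,\lambda^j\rangle}(u_j/u_{j+1})^{|\lambda^j|}}{b_{\lambda^j}}
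=\frac{H_\mu(u_1,\dots,u_h)}{\prod_{i<j\le h}(qu_i/u_j;q)_\infty}.
\]
For $h=1$ this holds because $Q'_\mu(u)=q^{n(\mu)}u^{|\mu|}$ and $\langle\mu,\mu\rangle=|\mu|+2n(\mu)$. The induction step is \eqref{step} with $X_i=u_i/u_h$.

The left side is the contribution to $\Sigma$ of the color $\beta_p$ and the colors of $\mathfrak{sl}(U_p)$, apart from the factor $e^{-|\mu|\varpi_p}$ and the interaction with $\kk$. The denominators on the right, taken over all $p$, give $A$.

Finally put $r_i^{(s)}=(\lambda^i)'_s$ for the colors of $\kk$, and let $\mu^p$ be the partition of color $\beta_p$. We have $(\beta_p,\alpha_i)=-(\varpi_p,\alpha_i)$, and $\min(d_jn,d_in')$ is $d_id_j$ times the length of $(0,n/d_i]\cap(0,n'/d_j]$. So the remaining exponent of $q$ is $\int_0^k(\frac12|\gamma|^2-(\gamma,\nu))\,d\tau$, and the remaining weight is $\int_0^k(\gamma-\nu)\,d\tau$. This proves \eqref{chW} for even $U$. \qed

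\subsection{Proof of Theorem \ref{flav} for arbitrary $U$}\label{ss:sw}
The spaces $N(\m(U))$, $N_k(\fa(U))$ and $\FF_0(U)$ are built from the $U_p$ by tensor operations. So are their products, their defining ideals and the maps between them. Each homogeneous component therefore has the form
\[
\bigoplus_\rho C_\rho\otimes\bigotimes_pS_{\rho^p}(U_p),
\]
where the multiplicity spaces $C_\rho$ do not depend on $U$. The maps are induced by linear maps of multiplicity spaces that do not depend on $U$ either. In characteristic zero, kernels and images can be computed on these spaces, for superspaces as well as for ordinary ones \cite{BR}.

Every Schur functor is nonzero on an even space of large dimension. Hence any of these maps that is zero or injective for all even $U$ has the same property for all $U$. Likewise, the characters for even $U$ determine the multiplicities, and so determine the characters for all $U$. As $H_\mu$ was defined through its Schur expansion, Theorem \ref{flav} follows. \qed

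\subsection{Proof of Theorem \ref{basis}}

\emph{The classical families.} Here $\n=\m(U^+)$ with $U^+$ an odd line. Consider
\[
W_k(U^+)\to W_k(\g)\to\FF(E).
\]
The first map is onto. The composite is $\pi_{U^+}$ followed by the inclusion $\FF_0(U^+)\subset\FF(E)$, so it is injective. Thus $W_k(\g)\cong W_k(U^+)$.

For an odd line with character $u$, the series $H_\mu$ vanishes unless $\mu=(1^h)$. In that case it equals $q^{h(h+1)/2}u^h/(q)_h$, and $\int(\gamma,\nu)\,d\tau$ is $h$ times the number of parts whose color is adjacent to $\alpha_0$. So \eqref{chW} becomes $\sum\chi_\lambda$, and Lemma \ref{reduce} applies.

\emph{$F(4)$ and $G(3)$ at level one.} For a set $J$ of colors, let $W_J\subset\LL_1(\g)$ be the subalgebra generated by the $e_j$, $j\in J$. Let $\Sigma_J=\sum\chi_\lambda$, summed over the $1$-restricted types with colors in $J$. We show that $\ch W_J\ge\Sigma_J$, adding one color at a time.

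Start with $J=\{0,j\}$, where $\alpha_j$ is the short simple root of $\kk$. This is the only root adjacent to $\alpha_0$. The corresponding Levi subalgebra $\mathfrak{sl}(2|1)$ generates a nonzero quotient of $\LL_{d_j}(\mathfrak{sl}(2|1))$. The latter is simple, so the case just proved gives $\ch W_J=\Sigma_J$.

Now let $\alpha_i$ be a long root with $i\notin J$. Fix $h\ge0$, and fix the numbers $h_j$ of currents of each color $j\in J$. Let $z_1,\dots,z_h$ be the variables of color $i$, and let $w_b$ be the others. Since $e_i(z)^2=0$,
\[
f(\xi)=\prod_{a<a'}(z_a-z_{a'})^2\prod_{a,b}(w_b-z_a)^{(\alpha_{i(b)},\alpha_i)}\;g_\xi(z;w),
\]
where $g_\xi$ is a symmetric polynomial in $z$ with coefficients rational in $w$.

In the basic module of $\widehat{\mathfrak{sl}}_2(\alpha_i)$ we have
\[
e_i(z_1)\cdots e_i(z_h)\one=\prod_{a<a'}(z_a-z_{a'})^2\,\bigl(c\,T_{h\alpha_i}\one+O(z)\bigr),\qquad c\ne0.
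\]
Moving $T_{h\alpha_i}$ to the left shows that $g_\xi(0;w)$ is a fixed nonzero multiple of the correlation function of $\xi\circ T_{h\alpha_i}$ on $W_J$. Hence every correlation function of $W_J$ arises in this way. Choose homogeneous $g_\xi$ whose values at $z=0$ form a basis of these functions. Looking at the terms of lowest degree in $z$, we see that they are linearly independent over $\C[z]$.

Choose $y$ in the Cartan subalgebra with $\alpha_i(y)=1$ and $\alpha_j(y)=0$ for $j\in J$. For $s>0$, replacing $\xi$ by $\xi\circ y(s)$ multiplies $g_\xi$ by $\sum_az_a^s$. So the $g_\xi$ form a module over the symmetric polynomials in $z$. Therefore, in this color-type, the character of $W_{J\cup\{i\}}$ is at least that of $W_J$ multiplied by
\[
\frac{q^{\,h^2+h\sum_{j}h_j(\alpha_j,\alpha_i)}\;e^{h\alpha_i}}{(q)_h}.
\]
In a $1$-restricted type, all parts $a$ of color $i$ have size $1$, and $c_{ab}=n_b(\alpha_{i(b)},\alpha_i)$ for each part $b$ of another color. So the same factor turns $\Sigma_J$ into $\Sigma_{J\cup\{i\}}$. This completes the induction. By Proposition \ref{upper}, $W_1(\g)$ is full at every $1$-restricted type.

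\emph{$F(4)$ and $G(3)$ at level $k>1$.} The diagonal action on $\LL_1(\g)\otimes\LL_{k-1}(\g)$ is $\widehat\kk$-integrable. So $W_k(\g)$ maps onto the diagonal image of $N(\n)$ in $W_1(\g)\otimes W_{k-1}(\g)$. The part of $W_{k-1}(\g)$ without the odd color is the principal subspace of $\kk$. By \eqref{known}, it is full at the $(k-1)$-restricted types. Lemma \ref{prod} with $\kappa=1$ shows that the diagonal image is full at every $k$-restricted type. Lemma \ref{reduce} finishes the proof. \qed

\section{Character formulas}

\subsection{Characters of $\LL_k(\fa(U))$}

\begin{prop}\label{contr}
For arbitrary superspaces $U_p$, the map $\pi_U$ is injective and
\[
\ch\LL_k(\fa(U))=\frac1{(q)_\infty^\ell}\sum_{(r,\mu)}\Theta(r,\mu).
\]
\end{prop}

\begin{proof}
Choose a regular dominant element $\gamma_0=\sum c_i\alpha_i^\vee$ of the coroot lattice. All $c_i$ are positive. Put $T=T_{-\gamma_0}$ and $\omega_N=T^N\one$.

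The vector $\omega_N$ is extremal in the standard $\widehat\kk$-module $L=\UU(\widehat\kk)\one$. It is annihilated by the modes $x(j)$, $j>0$, of the Cartan subalgebra and of the negative root vectors of $\kk$. Its Demazure module is therefore $\UU(\n_\kk[t])\omega_N$. The translations by $-N\gamma_0$ form an increasing cofinal sequence in the Bruhat order modulo the finite Weyl group. So these Demazure modules increase and exhaust $L$ (cf.\ \cite{Ku}).

By the Poincar\'e--Birkhoff--Witt theorem, $\LL_k(\fa(U))=\UU(\fu[t,t^{-1}])L$. Since $T$ normalizes $\m(U)[t,t^{-1}]$, we obtain an increasing union
\[
\LL_k(\fa(U))=\bigcup_N\UU\bigl(\m(U)[t,t^{-1}]\bigr)\omega_N=\bigcup_NT^NW_k(U).
\]
The map $\pi_U$ commutes with $T$ and is injective on $W_k(U)$. Hence it is injective.

By \eqref{transl}, applying $T^N$ changes $\Theta(r,\mu)$ exactly as replacing $\gamma(\tau)$ by $\gamma(\tau)-N\gamma_0$ does. So \eqref{chW} gives
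\[
\ch T^NW_k(U)=\sum_{(r,\mu):\ r_i^{(k_i)}\ge-Nc_i}\ \frac{\Theta(r,\mu)}{\prod_i(q)_{r_i^{(k_i)}+Nc_i}} .
\]
All terms have nonnegative coefficients and increase with $N$. Letting $N\to\infty$ gives the formula.
\end{proof}

\subsection{Characters of $\LL_k(\g)$}

\begin{proof}[Proof of Theorem \ref{main}]
Filter $N_k(\g)$ by giving the modes of $\kk,\g_1,\g_2$ the degrees $0,1,2$. The central terms outside $\widehat\kk$ have lower degree, so $\operatorname{gr}N_k(\g)=N_k(\fa(U))$. The defining relations of $\LL_k(\g)$ have degree zero and are unchanged in the associated graded algebra. Thus $\operatorname{gr}\LL_k(\g)$ is a quotient of $\LL_k(\fa(U))$.

Next filter $\FF(E)$ by the number of fields from $E_U$. Then $\operatorname{gr}\FF(E)=\FF_0(U)$. The currents of $\kk,\g_1,\g_2$ have filtration degree at most $0,1,2$, and their symbols in these degrees are the currents of $\fa(U)$. If $\mathcal S$ denotes the image of $\LL_k(\g)$ in $\FF(E)$, then $\operatorname{gr}\mathcal S$ contains the image of $\pi_U$.

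Both filtrations are stable under the Cartan subalgebra of $\g$, and the spaces of fixed conformal weight are finite-dimensional. Using the injectivity of $\pi_U$, we get
\[
\ch\LL_k(\fa(U))\le\ch\mathcal S\le\ch\LL_k(\g)\le\ch\LL_k(\fa(U)).
\]
So all these characters are equal, and the theorem follows from Proposition \ref{contr}.
\end{proof}

The subspace $V$ need not be the whole even part of $V\oplus U$. For example, take $\g=\mathfrak{sl}(M|N)$ with $M>N$, and let $V=\C^2$, $U=\C^{M-2|N}$ and $x=e^{\alpha_1/2}$. We obtain a single formula for all ranks:
\[
\ch L(k\Lambda_0)=\frac1{(q)_\infty}\sum_{\lambda_1,\mu_1\le k}H_\lambda(U)H_\mu(U^*)
\sum_{r_1\ge\dots\ge r_k}
\frac{q^{\sum_sr_s(r_s-\lambda'_s-\mu'_s)}\,x^{2\sum_sr_s-|\lambda|-|\mu|}}{(q)_{r_1-r_2}\cdots(q)_{r_{k-1}-r_k}} .
\]

Equating Theorem \ref{main} with the Kac--Wakimoto formula gives identities of Rogers--Ramanujan type for mock theta functions. We write them out for $\mathfrak{sl}(m|1)$. Let $Q=\{\gamma\in\mathbb Z^m:\sum_i\gamma_i=0\}$. Write $\gamma\succeq\gamma'$ if all partial sums of $\gamma-\gamma'$ are nonnegative, and for such a difference $\eta$ put $(q)_\eta=\prod_{i<m}(q)_{\eta_1+\dots+\eta_i}$. The character of $N_k(\mathfrak{sl}(m|1))$ is
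\[
Z(x)=\frac{\prod_{i=1}^m(-qx_i/u;q)_\infty(-qu/x_i;q)_\infty}{(q)_\infty^m\prod_{i\ne j}(qx_i/x_j;q)_\infty}.
\]

\begin{thm}
For $m\ge2$ and $k\ge1$, as meromorphic functions with $|q|<1$,
\begin{multline*}
\sum_{\substack{\gamma^1\succeq\dots\succeq\gamma^k\\ \gamma^s\in Q}}
\frac{q^{\frac12\sum_s|\gamma^s|^2}\,x^{\gamma^1+\dots+\gamma^k}\,
(-q^{1-\gamma^1_1}u/x_1;q)_\infty\,(-q^{1+\gamma^1_m}x_m/u;q)_\infty}
{(q)_{\gamma^1-\gamma^2}\cdots(q)_{\gamma^{k-1}-\gamma^k}}\\
=(q)_\infty^{m-1}\sum_{\gamma\in Q}q^{\frac k2|\gamma|^2}x^{k\gamma}\,Z(x_1q^{\gamma_1},\dots,x_mq^{\gamma_m}).
\end{multline*}
\end{thm}

\begin{proof}
Apply Theorem \ref{main} with $V=\C^m$ and $U=\C^{0|1}$. Only the partitions $\mu^p=(1^h)$ contribute, and Euler's identity sums each of the two series over $h$ to an infinite product. This shows that the left side is $(q)_\infty^{m-1}\ch L(k\Lambda_0)$.

For the right side, let $R$ be the affine Weyl denominator, $\rho$ the Weyl vector and $\beta$ an isotropic simple root of $\mathfrak{sl}(m|1)$. The Kac--Wakimoto formula \cite[(3)]{GK} reads
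\[
Re^\rho\ch L(k\Lambda_0)=\sum_{w\in Q\rtimes S_m}\operatorname{sgn}(w)\,w\Bigl(\frac{e^{k\Lambda_0+\rho}}{1+e^{-\beta}}\Bigr).
\]
By the finite-dimensional denominator identity, the sum over $S_m$ equals $Re^{\rho}\,e^{k\Lambda_0}Z$. The factor $Re^\rho$ is invariant under translations. Cancelling it leaves the sum over $Q$ on the right side.
\end{proof}

\end{document}
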